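\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\operatorname{wt}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Extreme values of $L(1,\chi)$ over function fields of large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Granville and Soundararajan \cite{GS} determined how often $|\zeta(1+it)|$ exceeds $e^\gamma\tau$, or falls below $\pi^2/(6e^\gamma\tau)$, for $t\in[T,2T]$ and $\tau\le\log_2T-20$. (Here $\log_j$ is the logarithm iterated $j$ times.) They did the same for the characters to a prime modulus. The frequencies are those of a random Euler product, and they suggest that $\tau$ can go up to $\log_2T+\log_3T+O(1)$ and no further.

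The missing $\log_3T$ has a simple source. A value of size $\tau$ is produced by the primes up to about $y=e^\tau$. These primes ought to act independently as long as their \emph{number} is a small multiple of $\log T$, but orthogonality applies only while their \emph{product} is a small power of $T$. The two conditions differ by a factor $\log y$.

For large values one can use positivity instead. In this way Aistleitner, Mahatab and Munsch \cite{AMM}, and the same authors with Peyrot \cite{AMMP}, obtained the second term, though not the asymptotic frequency. For small values the best published result that I know is $\tau=\log_2T+0.62727$, due to Dong, Yang, Zhao and Zhou \cite{DYZZ}. Here the second term has been reached only by averaging over the modulus (see \cite[\S7]{GS} and \cite{DYZZ}). Over function fields, large values have been studied by \DJ oki\'c, Lelas and Vre\'cica \cite{DLV}, and the distribution for quadratic characters by Lumley \cite{Lu}.

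In this paper the factor $\log y$ is removed for individual moduli over $\F_p[x]$, when $p$ is large. The random model is shown to hold in every direction up to the predicted limit, apart from a constant factor. Just beyond that limit, the exceptional characters are shown to be very few. This falls short of the original problem: I prove nothing for $\zeta(1+it)$, because the argument differentiates with respect to $x$, and nothing for fixed $p$.

Let $Q\in\F_p[x]$ be monic of degree $D$, and put $|Q|=p^D$. A \emph{prime} is a monic irreducible polynomial. Prime $Q$ correspond to prime moduli, and the characters modulo $x^D$ play the part of $n^{it}$. For $\lambda>0$ and $|\omega|=1$ let
\[
\Phi_Q(\lambda,\omega)=\frac1{\varphi(Q)}\#\{\chi\ne\chi_0 \ (\mathrm{mod}\ Q):\ \Re(\omega\log L(1,\chi))>\lambda\}.
\]
Thus $\omega=1$ measures large values, $\omega=-1$ small values, and $\omega=\pm i$ the argument.

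The primes of degree $j$ contribute at most about $1/j$ to $\log L(1,\chi)$. It is therefore natural to write
\begin{equation}\label{lam}
\lambda=\sum_{1\le j<m}\frac1j+\frac\beta m,\qquad m\ge1,\quad 0<\beta<1 .
\end{equation}
With $I_0$ the Bessel function, define $k=k(\beta)>0$ and $J(\beta)$ by
\[
I_0'(k)/I_0(k)=\beta,\qquad J(\beta)=k\beta-\log I_0(k).
\]
If the $\chi(P)$ were independent and uniform on the unit circle, Cram\'er's theorem would give the probability $\exp(-(J(\beta)+o(1))p^m/m)$. This can be a proportion of characters only when $p^m\ll\log|Q|$. Orthogonality reaches $p^m\log p\ll\log|Q|$.

\begin{theorem}\label{T1}
Fix $\lambda$ as in \eqref{lam}. There is a constant $C=C(\lambda)$ such that, as $p\to\infty$,
\[
\Phi_Q(\lambda,\omega)=\exp\Big(-\big(J(\beta)+o(1)\big)\frac{p^m}{m}\Big)
\]
uniformly for $|\omega|=1$ and for all $Q$ with $\log|Q|\ge Cp^m$ and at most $\sqrt p$ distinct prime factors. When $m=1$, any $C>k-\log I_0(k)$ is admissible.
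\end{theorem}

When $m=1$ no constant $C<J(\beta)$ can work, and the ratio of $k-\log I_0(k)$ to $J(\beta)$ tends to $1$ as $\beta\to1$.

The model also predicts that extreme values stop at this point, so that $L(1,\chi)=1+o(1)$ once $\log|Q|=o(p)$. The Riemann Hypothesis gives this only for $D=o(\sqrt p)$, which is the counterpart of the factor $2$ in Littlewood's conditional bound. For $D=p^\theta$, orthogonality bounds the number of exceptions by $|Q|^{\theta+o(1)}$, and this saves less and less as $\theta\to1$. The next theorem replaces $\theta$ by $1-\theta$.

\begin{theorem}\label{T2}
Fix $\varepsilon>0$ and $\frac12<\theta<1$. Suppose that $p\to\infty$, that $D\ge p^\theta$, and that $\log|Q|=o(p)$. Then $|L(1,\chi)-1|\le\varepsilon$ for all but at most $|Q|^{1-\theta+o(1)}$ characters $\chi\pmod Q$. In particular, if $D=p^{1-o(1)}$ there are only $|Q|^{o(1)}$ exceptions.
\end{theorem}

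Thus, for $D=p^{1-o(1)}$ and with $|Q|^{o(1)}$ characters set aside, extreme values begin to appear exactly when $\log|Q|$ has the order of $p$.

Theorem \ref{T1} is deduced from the following statement of independence. A character is \emph{even} if it is trivial on $\F_p^\times$.

\begin{theorem}\label{T3}
Fix $m\ge1$, $K\ge1$ and $0<\varepsilon<1$. Let $p$ be large and let $Q$ be any modulus with $\log|Q|\ge p^m/K$. For each prime $P\nmid Q$ of degree at most $m$ let $z_P$ be a complex number with $|z_P|\le K$, and suppose that
\begin{equation}\label{cond}
\sum_P\big(|z_P|-\log I_0(|z_P|)\big)\le\frac{1-\varepsilon}{m}\log|Q| .
\end{equation}
Then, for some $c=c(m,K,\varepsilon)>0$,
\[
\frac1{\varphi(Q)}\sum_{\chi\ (\mathrm{mod}\ Q)}\exp\Big(\Re\sum_Pz_P\chi(P)\Big)=\big(1+O(e^{-cD})\big)\prod_PI_0(|z_P|).
\]
The same formula holds for the average over the even characters.
\end{theorem}

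For $m=1$ the condition \eqref{cond} is best possible. Indeed, if the $z_P$ are positive and the sum in \eqref{cond} exceeds $(1+\varepsilon)\log|Q|$, then the principal character alone contributes $|Q|^\varepsilon$ times the main term.

Under \eqref{cond}, the products of primes that arise are too long for congruence modulo $Q$ to force equality. The heart of the paper is Proposition \ref{key}, which shows that a residue class nevertheless contains very few of them. Cheng and Wan \cite{CW} related such counting problems to the list decoding of Reed--Solomon codes. My proof rests on the \emph{hidden derivatives} that Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ} introduced into that subject; see also Jeronimo \cite{Je}. From them I take the idea of interpolating a differential equation in derivatives whose values are unknown, each weighted by its order. The way of counting its solutions follows Kopparty \cite{Ko}.

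The main theorems of \cite{BCPZZ} and \cite{Je} concern a fixed distance from capacity. Here that distance has order $1/\log p$, the exponents are arbitrary integers, and the exact constant matters. I therefore give a complete proof, in a multiplicative form. The last section records what the results say about complete exponential sums.

\section{Preliminaries}

Throughout, $p$ is large and implied constants may depend on the fixed parameters. Put
\[
S_j(\chi)=p^{-j}\sum_{\deg P=j}\chi(P).
\]
The number of primes of degree $j$ is at most $p^j/j$, and is asymptotic to this as $p\to\infty$. In particular $|S_j(\chi)|\le1/j$.

\begin{lemma}\label{RH}
For every non-principal $\chi\pmod Q$ we have
\[
|S_j(\chi)|\le\frac{D+1}{j}\,p^{-j/2}\qquad\text{and}\qquad\log L(1,\chi)=\sum_{j\ge1}S_j(\chi)+O(1/p).
\]
\end{lemma}

\begin{proof}
By Weil's theorem, $L(s,\chi)$ is a polynomial in $p^{-s}$ of degree less than $D$ whose inverse roots have modulus at most $\sqrt p$ (see \cite[Chapters 4 and 9]{Ro}). Hence $|\sum_{\deg f=j}\Lambda(f)\chi(f)|\le(D-1)p^{j/2}$. The higher prime powers contribute at most $2p^{j/2}$ to this sum, and $O(1/p)$ to the logarithm of the Euler product.
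\end{proof}

The Bessel functions $I_c$, for $c\in\Z$, are defined by
\begin{equation}\label{gen}
\exp\big(\tfrac k2(z+z^{-1})\big)=\sum_{c\in\Z}I_c(k)z^c .
\end{equation}

\begin{lemma}\label{bessel}
For $0\le k\le K$ the numbers $e^{-k}I_c(k)$ form a probability distribution on $\Z$, with $\sum_ce^{-k}I_c(k)e^{t|c|}\le2e^{K\cosh t}$. Moreover $I_c(k)\le\sigma^{|c|}I_0(k)$ for some $\sigma=\sigma(K)<1$.
\end{lemma}

\begin{proof}
For the first two assertions put $z=1$ and $z=e^{\pm t}$ in \eqref{gen}. The power series gives $I_c(k)\le(K/2)^{|c|}I_0(k)/|c|!$, which proves the last assertion for large $|c|$. For each of the remaining $c\ne0$, the formula $I_c(k)=\frac1{2\pi}\int_0^{2\pi}e^{k\cos t}\cos ct\,dt$ gives $I_c(k)<I_0(k)$, and compactness finishes the proof.
\end{proof}

\section{Discarding the primes of large degree}

\begin{proposition}\label{short}
Fix $m\ge1$, let $D\ge2$, and put $D_0=\min(D-1,p^m)$. Then
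\[
\log L(1,\chi)=\sum_{j\le m}S_j(\chi)+O(p^{-1/4})
\]
for all but $O(\varphi(Q)\,p^{m-D_0/(8m)})$ non-principal characters $\chi\pmod Q$.
\end{proposition}

\begin{proof}
By Lemma \ref{RH} it is enough that
\begin{equation}\label{Sj}
|S_j(\chi)|\le p^{-(j-m)/4}\qquad\text{for all }j>m.
\end{equation}
For $j\ge D$ this follows from the same lemma.

For $m<j<D$ let $\ell=\max(1,\lfloor D_0/j\rfloor)$. Since $j\ell<D$, two products of $\ell$ primes of degree $j$ are congruent only if they are equal. So the mean of $|S_j(\chi)|^{2\ell}$ is at most $\ell!\,p^{-j\ell}\le p^{-(j-m)\ell}$, and \eqref{Sj} fails at $j$ for a proportion at most $p^{-(j-m)\ell/2}$ of the characters. Now $j-m\ge j/(2m)$ and $j\ell\ge\max(j,D_0/2)$. Summing over $j$ gives the result.
\end{proof}

\section{Products of small primes in a residue class}

Let $\mathcal P$ be a set of primes of degree at most $m$ that do not divide $Q$. For $a\in\Z^{\mathcal P}$ write
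\[
u_a=\prod_{P\in\mathcal P}P^{a_P},\qquad\|a\|=\sum_{P\in\mathcal P}|a_P|\deg P .
\]

\begin{proposition}\label{key}
Fix $m\ge1$ and let $p$ be large. For each $P\in\mathcal P$ let $\pi_P$ be a probability distribution on $\Z$, and put $\pi(a)=\prod_P\pi_P(a_P)$. Let $2\le S\le\mu\le p/(\log p)^2$ be integers, let $D,B\le p^{m+1}$, and let $B,W\ge0$ satisfy
\begin{equation}\label{keycond}
mW+\frac{2p^m+SB}{\mu}\le D(\log S-5).
\end{equation}
Then for every polynomial $g$ coprime to $Q$, the number of $a\in\Z^{\mathcal P}$ with
\begin{equation}\label{list}
u_a\equiv g\pmod Q,\qquad\|a\|\le B,\qquad\pi(a)\ge e^{-W}
\end{equation}
is at most $\exp\big(O\big((\mu p^{m-1}+B/p)(\log p)^2\big)\big)$.
\end{proposition}

The gain over orthogonality is the factor $\log S$ in \eqref{keycond}. We shall show that all the $u_a$ in \eqref{list} satisfy a single differential equation of order about $\mu\log\mu$, and then count the solutions of that equation.

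We may assume that $\mathcal P$ is not empty, and we work over $\Fb$. Let $N=\prod_{P\in\mathcal P}P$, let $\mathcal A$ be its set of roots, and let $y=|\mathcal A|\le2p^m$. If $\alpha$ is a root of $P$, write $a_\alpha=a_P$ and $\pi_\alpha=\pi_P$. Put
\[
d=\lceil\mu\log(8\mu)\rceil,\qquad t=\lceil\mu\log S\rceil,\qquad R=y+5\mu D,
\]
so that $S\le d<p$. For a non-zero rational function $u$ define $L_1(u)=u'/u$, and $L_{j+1}(u)=-L_j(u)'/j$ for $1\le j<p$. Then $u^jL_j(u)$ is a polynomial in $u,u',\dots,u^{(j)}$, and
\begin{equation}\label{Lj}
L_j(u_a)=\sum_{\alpha\in\mathcal A}\frac{a_\alpha}{(x-\alpha)^j}.
\end{equation}

For $b\in\{0,\dots,d\}^d$ put $\wt(b)=\sum_jjb_j$ and $Y^b=Y_1^{b_1}\cdots Y_d^{b_d}$. For an integer $M\ge0$ let $V_M$ be the $\Fb$-vector space of all
\[
F=\sum_{0\le s<S}\ \sum_{\wt(b)\le M}\frac{f_{s,b}(x)}{N(x)^{M-\wt(b)}}\,Y_0^sY^b,
\]
where the $f_{s,b}$ are polynomials with $\deg f_{s,b}<R+y(M-\wt(b))$. Thus
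\begin{equation}\label{dim}
\dim V_M=S\sum_{\wt(b)\le M}\big(R+y(M-\wt(b))\big).
\end{equation}
Write $F[u]=F(u,L_1(u),\dots,L_d(u))$. The rational function $F[u_a]$ has no poles outside $\mathcal A\cup\{\infty\}$.

The first lemma gives $F[u_a]$ many zeros. Let $\mathcal N(n)$ be the number of monomials of weight at most $n$ in variables $\eta_1,\eta_2,\dots$, where $\eta_j$ has weight $j$. The point is that the bound below does not contain a factor $S$.

\begin{lemma}\label{zeros}
There is a subspace of $V_M$, of codimension at most $D\sum_{0\le i<t}\mathcal N(M+i)$, whose members satisfy $F[u]\equiv0\pmod{Q^t}$ for every rational function $u\equiv g\pmod Q$.
\end{lemma}

\begin{proof}
We may take $\deg g<D$. Put $u=g+Qv$, where $v$ is a polynomial of degree less than $D(t+d)$ with indeterminate coefficients. Then $N^Mu^MF[u]$ is a polynomial in $x$ and in these coefficients. Let $\Theta(F)$ be its remainder on division by $Q^t$. Any rational function congruent to $g$ modulo $Q$ agrees with a specialization of $u$ modulo $Q^{t+d}$, and so their first $d$ derivatives agree modulo $Q^t$. Hence the kernel of the linear map $\Theta$ has the required property. It remains to bound the rank of $\Theta$.

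Suppose first that $Q$ is squarefree. Let $\xi$ be a root of $Q$, put $z=x-\xi$, and write
\[
u=g(\xi)\,(1+\eta_1z+\eta_2z^2+\cdots).
\]
The coefficient of $z^i$ in $u^s$ is a polynomial in the $\eta$'s of weight $i$. The coefficient of $z^i$ in $L_j(u)$ is one of weight $i+j$. Since $N(\xi)\ne0$, the coefficient of $z^i$ in $F[u]$ is a polynomial of weight at most $M+i$, depending linearly on $F$. Making it vanish identically for each $i<t$ imposes at most $\sum_{i<t}\mathcal N(M+i)$ linear conditions. Doing so at all $D$ roots forces $\Theta(F)=0$. This proves the bound for squarefree $Q$.

In general, keep $V_M$ fixed and regard the coefficients of $Q$ and $g$ as a point of $\Fb^{\,2D}$. The entries of the matrix of $\Theta$ are polynomial functions of this point. The bound on the rank holds on the non-empty Zariski open set where $Q$ is squarefree and coprime to $gN$. It amounts to the vanishing of certain minors, so it holds everywhere.
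\end{proof}

The second lemma removes poles. Write $X_+=\max(X,0)$.

\begin{lemma}\label{poles}
Let $\alpha\in\mathcal A$, let $c\in\Z$, and let $r\ge0$ be an integer. There is a subspace of $V_M$, of codimension at most $S\sum_b(M-\wt(b)-r)_+$, on which $F[u_a]$ has a pole of order at most $r+S(-c)_+$ at $\alpha$ whenever $a_\alpha=c$.
\end{lemma}

\begin{proof}
Put $z=x-\alpha$, and substitute $Y_j=cz^{-j}+Z_j$ in $F$ for $1\le j\le d$. In the expansion of $Y^{b'}$, the coefficient of $Z^b$ is a constant times $z^{\wt(b)-\wt(b')}$. Hence the coefficient of $Y_0^sZ^b$ in $F$ has a pole of order at most $M-\wt(b)$ at $\alpha$. Reducing this order to at most $r$ imposes at most $(M-\wt(b)-r)_+$ conditions. When $a_\alpha=c$, formula \eqref{Lj} shows that the $Z_j$ become functions regular at $\alpha$, while $u_a^s$ has a pole of order at most $S(-c)_+$.
\end{proof}

\begin{lemma}\label{aux}
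There are $M\le p^3$ and a non-zero $F\in V_M$ such that $F[u_a]=0$ for every $a$ satisfying \eqref{list}.
\end{lemma}

\begin{proof}
Impose the conditions of Lemma \ref{zeros}. Impose also those of Lemma \ref{poles}, for every $\alpha\in\mathcal A$ and every $c$ with $\pi_\alpha(c)>0$, taking
\[
r=r_\alpha(c)=\lfloor\mu\log(1/\pi_\alpha(c))\rfloor .
\]
Let $C_M$ and $C_M'$ be the resulting bounds for the numbers of conditions of the two kinds. To find an $M$ with $\dim V_M>C_M+C'_M$, we sum over $M\ge0$ with the weight $\rho^M$, where $\rho=e^{-1/\mu}$. Put
\[
\nu=\frac1{1-\rho}\le2\mu,\qquad G=\sum_b\rho^{\wt(b)},\qquad G_\infty=\prod_{j\ge1}\frac1{1-\rho^j}.
\]
The choice of $d$ gives
\[
\frac G{G_\infty}=\prod_{j\le d}(1-\rho^{j(d+1)})\prod_{j>d}(1-\rho^j)\ge1-2\nu\rho^{d}\ge\frac12 .
\]

Since $\sum_{i\ge0}\rho^i(i-r)_+=\nu^2\rho^{r+1}$, formula \eqref{dim} yields
\[
\sum_M\rho^M\dim V_M=SG(R\nu+y\rho\nu^2).
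\]
Since $\rho^{r_\alpha(c)+1}\le\pi_\alpha(c)$, the same identity yields
\[
\sum_M\rho^MC_M'\le SG\nu^2\sum_{\alpha}\sum_c\pi_\alpha(c)=SGy\nu^2.
\]
Finally, $\sum_n\rho^n\mathcal N(n)=\nu G_\infty$ and $\rho^{1-t}\le S$, so that
\[
\sum_M\rho^MC_M\le D\nu G_\infty\sum_{i<t}\rho^{-i}\le D\nu^2G_\infty S\le4\mu D\cdot SG\nu .
\]
Combining the three estimates, we obtain
\[
\sum_M\rho^M(\dim V_M-C_M-C_M')\ge SG\nu\,(R-y-4\mu D)>0 .
\]
So for some $M$ we have $\dim V_M>C_M+C'_M$, and a non-zero $F\in V_M$ satisfies all the conditions. For this $M$,
\[
2^{\lfloor\sqrt M\rfloor}\le\mathcal N(M)<\dim V_M\le p^{p+1}(R+yM),
\]
which forces $M\le p^3$.

Now let $a$ satisfy \eqref{list}, and suppose that $F[u_a]\ne0$. Counted with multiplicity, it has at least $tD\ge\mu D\log S$ zeros. Its poles in $\mathcal A$ number at most
\[
\sum_\alpha r_\alpha(a_\alpha)+S\sum_\alpha(-a_\alpha)_+\le\mu mW+S\sum_\alpha(-a_\alpha)_+ .
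\]
The $L_j(u_a)$ vanish at infinity, so the pole there has order less than $R+S(\sum_\alpha a_\alpha)_+$. In all there are fewer than $R+\mu mW+SB$ poles. By \eqref{keycond} this quantity is at most $\mu D\log S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Start from the polynomial $F_0=F$ of Lemma \ref{aux}. As long as $F_i$ involves one of the variables, let $Y_{j_i}$ be the one of largest index, and put $F_{i+1}=\partial F_i/\partial Y_{j_i}$. Every variable has degree at most $d<p$, so $F_{i+1}\ne0$. After at most $(d+1)^2$ steps we reach a non-zero function of $x$ alone. Hence for each $a$ in \eqref{list} there is an $i$ with
\[
F_i[u_a]=0,\qquad F_{i+1}[u_a]\ne0 .
\]
We fix $i$, write $j=j_i$, and count the corresponding $a$.

Extend $d/dx$ to a derivation $\delta$ of $\Fb[x,1/N][Y_0,Y_1,\dots]$ by $\delta Y_0=Y_0Y_1$ and $\delta Y_l=-lY_{l+1}$ for $l\ge1$. By induction on $l$, for $j<l\le p$ we have
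\[
\delta^{\,l-j}F_i=c_l\,F_{i+1}\,Y_l+(\text{a polynomial in }Y_0,\dots,Y_{l-1}).
\]
Here $c_l$ is a non-zero constant if $j\ge1$, and a non-zero constant times $Y_0$ if $j=0$. All these polynomials vanish at $(u_a,L_1(u_a),L_2(u_a),\dots)$. So if $\xi\notin\mathcal A$ is not a zero of $F_{i+1}[u_a]$, the values at $\xi$ of
\begin{equation}\label{data}
u_a,\ L_1(u_a),\ \dots,\ L_d(u_a)
\end{equation}
determine those of $L_l(u_a)$ for all $l\le p$. By \eqref{Lj} these are, up to sign, the first $p$ Taylor coefficients of $L_1(u_a)$ at $\xi$. Since $NL_1(u_a)$ is a polynomial of degree less than $y$, the values of \eqref{data} at $\lceil y/p\rceil$ such points determine $L_1(u_a)$. Its residues then determine $a$ modulo $p$.

The function $F_{i+1}[u_a]$ has at most $R+yM+SB\le3p^{m+3}$ poles, and so at most that many zeros. We may therefore choose the points $\xi$ in $\F_{p^{m+4}}$. The functions \eqref{data} lie in $\F_p(x)$, so their values also lie in $\F_{p^{m+4}}$. Counting the choices for $i$, the points and the values, we find that the number of possibilities for $a$ modulo $p$ is at most
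\[
(d+1)^2\,p^{(m+4)(d+2)\lceil y/p\rceil}=\exp\big(O(\mu p^{m-1}(\log p)^2)\big).
\]
Finally write $a=a'+pa''$, where the entries of $a'$ are the residues of least absolute value. Then $\|a''\|\le2B/p$, which leaves at most $(2y+1)^{2B/p}$ choices for $a''$.
\end{proof}

\section{Exponential moments: Proof of Theorem \ref{T3}}

Let $\mathcal P=\{P_1,\dots,P_n\}$ be the set of primes in the theorem, and put $\pi_P(c)=e^{-|z_P|}I_c(|z_P|)$. Let $\mathcal R$ be the set of non-zero $a\in\Z^{\mathcal P}$ for which $u_a$ is congruent to a constant modulo $Q$. Expand each factor $\exp(\Re z_P\chi(P))$ by \eqref{gen} and use orthogonality. For either family of characters the term $a=0$ gives $\prod_PI_0(|z_P|)$, and the relative error is at most $\pi(\mathcal R)/\pi(0)$. We must show that this is $O(e^{-cD})$.

If $a\in\mathcal R$ and $u_a=A/A'$ in lowest terms, then $Q$ divides a non-zero polynomial $A-c_0A'$ with $c_0\in\F_p^\times$. Hence $\|a\|\ge D$, and Lemma \ref{bessel} gives
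\begin{equation}\label{each}
\pi(a)\le\sigma^{D/m}\pi(0)\qquad(a\in\mathcal R).
\end{equation}
Since $\pi(0)\ge e^{-2Kp^m}$, the same lemma and Markov's inequality give
\begin{equation}\label{tail}
\pi\{a:\|a\|\ge X\}\le\pi(0)\,e^{C_1p^m-X}
\end{equation}
for some $C_1=C_1(m,K)$. If $D\ge2C_1p^m$, we take $X=D$ and are done.

Suppose then that $D<2C_1p^m$, and put
\[
B=3C_1p^m,\quad S=\lfloor p^{1-\varepsilon/4}\rfloor,\quad\mu=\lfloor p^{1-\varepsilon/8}\rfloor,\quad W=\frac{1-\varepsilon/2}{m}\log|Q| .
\]
By \eqref{tail} we may discard the $a$ with $\|a\|>B$. Since $D\ge p^m/(K\log p)$, we have $(2p^m+SB)/\mu=o(D)$, so \eqref{keycond} holds. For the same reason the bound in Proposition \ref{key} is $e^{o(D)}$, even after we sum over $p-1$ residue classes.

It follows that only $e^{o(D)}$ of the remaining $a\in\mathcal R$ have $\pi(a)\ge e^{-W}$. By \eqref{each} they contribute at most $e^{o(D)}\sigma^{D/m}\pi(0)$.

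For each of the others there is a least $i$ with $\prod_{l\le i}\pi_{P_l}(a_{P_l})<e^{-W}$. Fix $i$ and the exponents of $P_i,\dots,P_n$. Proposition \ref{key}, applied to $\{P_1,\dots,P_{i-1}\}$, leaves at most $e^{o(D)}$ choices for the first $i-1$ exponents. Each choice has
\[
\pi(a)\le e^{-W}\prod_{l>i}\pi_{P_l}(a_{P_l}).
\]
Now sum over $i$, over the at most $2B+1$ values of $a_{P_i}$, and over the later exponents. The total is at most $n(2B+1)e^{o(D)}e^{-W}$. By \eqref{cond} we have $\pi(0)\ge|Q|^{-(1-\varepsilon)/m}$, so this total is at most $\pi(0)|Q|^{-\varepsilon/(3m)}$. Theorem \ref{T3} follows. \qed

\section{Proof of Theorem \ref{T1}}

We first treat the primes of degree at most $m$.

\begin{proposition}\label{LD}
Fix $\lambda$ as in \eqref{lam}, and fix $C>k-\log I_0(k)$. Suppose that $\log|Q|\ge Cp^m$ and that $Q$ has at most $\sqrt p$ distinct prime factors. Then, uniformly for $|\omega|=1$, the proportion of characters $\chi\pmod Q$ with
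\begin{equation}\label{event}
\Re\Big(\omega\sum_{j\le m}S_j(\chi)\Big)>\lambda
\end{equation}
is $\exp(-(J(\beta)+o(1))p^m/m)$. The same holds among the even characters.
\end{proposition}

\begin{proof}
Let $n_j\sim p^j/j$ be the number of primes of degree $j$ not dividing $Q$, and put $X_j=p^j\Re(\omega S_j(\chi))$. Write $\mathbb E$ for the average over the family. Let $k_1,\dots,k_m\ge0$ be fixed, with $k_m$ close enough to $k$ that $k_m-\log I_0(k_m)<C$. Then \eqref{cond} holds for $z_P=\omega k_{\deg P}$ with some fixed $\varepsilon>0$, and Theorem \ref{T3} gives
\begin{equation}\label{mgf}
\mathbb E\exp\Big(\sum_{j\le m}k_jX_j\Big)\sim\prod_{j\le m}I_0(k_j)^{n_j}.
\end{equation}

If \eqref{event} holds then $X_m>\beta p^m/m\ge\beta n_m$. The upper bound therefore follows from Markov's inequality and \eqref{mgf}, with $k_m=k$ and the other $k_j$ equal to zero.

For the lower bound let $\eta>0$ be small, take $k_m=k+\eta$, and write $\beta_j=I_0'(k_j)/I_0(k_j)$. Since $\beta_m>\beta$, we can choose $k_1,\dots,k_{m-1}$ large, and then $0<\kappa<\eta$ small, so that $\sum_{j\le m}(\beta_j-\kappa)/j>\lambda$. Let $\mathcal G$ be the set of characters with $|X_j-\beta_jn_j|\le\kappa n_j$ for all $j\le m$. These characters satisfy \eqref{event}.

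Apply \eqref{mgf} with one $k_j$ replaced by $k_j\pm\kappa$, and use $0\le(\log I_0)''\le1$. This shows that the characters with $\pm(X_j-\beta_jn_j)>\kappa n_j$ contribute a fraction $O(e^{-\kappa^2n_j/2})=o(1)$ of the left side of \eqref{mgf}. So $\mathcal G$ contributes at least $\frac12I_0(k_m)^{n_m}$. On $\mathcal G$ we have $\sum_jk_jX_j\le(k_m\beta_m+k_m\kappa+o(1))n_m$. Hence the proportion of characters in $\mathcal G$ is at least
\[
\exp\big(-(J(\beta_m)+k_m\kappa+o(1))n_m\big).
\]
Letting $\eta\to0$ completes the proof.
\end{proof}

To deduce Theorem \ref{T1}, take $C>\max(k-\log I_0(k),\,8J(\beta))$. In Proposition \ref{short} we then have $D_0\log p\ge(C-o(1))p^m$. So the exceptional characters there are negligible in comparison with the proportion in Proposition \ref{LD}. The principal character is negligible too, because $\varphi(Q)\ge|Q|/2$ and $C>J(\beta)$. For every other character,
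\begin{equation}\label{approx}
\log L(1,\chi)=\sum_{j\le m}S_j(\chi)+o(1).
\end{equation}
Apply Proposition \ref{LD} with $\beta\pm\eta$ in place of $\beta$, and let $\eta\to0$. This gives the asymptotic formula.

When $m=1$ the requirement $C>8J(\beta)$ can be dropped. If $D\le p/\sqrt{\log p}$, then Lemma \ref{RH} gives \eqref{approx} for every non-principal character. Otherwise $D_0\log p/p\to\infty$, and the exceptional set in Proposition \ref{short} is again negligible. In both cases $C>k-\log I_0(k)>J(\beta)$ takes care of the principal character. \qed

\section{Exceptional characters: Proof of Theorem \ref{T2}}

Since $D=o(p)$, Lemma \ref{RH} gives $\log L(1,\chi)=S_1(\chi)+o(1)$ for every non-principal $\chi$. It is therefore enough to prove, for each fixed $\varepsilon>0$, that
\begin{equation}\label{few}
\#\{\chi\ (\mathrm{mod}\ Q):\ |S_1(\chi)|\ge\varepsilon\}\le|Q|^{1-\theta+o(1)}.
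\end{equation}

Fix $0<\eta<\min(2\theta-1,\frac14)$. Let $\ell$ be the largest integer below $p/3$ for which $\ell\log(p/\ell)\le(\theta-2\eta)\log|Q|$. Since $\log|Q|=o(p)$ and $D\to\infty$, we have
\[
\ell=o(\log|Q|),\qquad\ell\log(p/\ell)=(\theta-2\eta+o(1))\log|Q| .
\]
Let $\mathcal P$ be the set of linear primes not dividing $Q$. Give each of them the distribution $\pi_P(c)=(1-\ell/p)(\ell/p)^c$ on the integers $c\ge0$. If $u_a$ is a product of $\ell$ primes of $\mathcal P$, repetitions allowed, then $\pi(a)\ge e^{-W}$ with $W=\ell\log(p/\ell)+2\ell$.

Take $m=1$, $B=\ell$, $S=\lfloor p^{\theta-\eta}\rfloor$ and $\mu=\lfloor p^{\theta-\eta/2}\rfloor$. Then $(2p+SB)/\mu\le D+\ell$, so the left side of \eqref{keycond} is $(\theta-2\eta+o(1))\log|Q|$. The right side is $(\theta-\eta+o(1))\log|Q|$. By Proposition \ref{key}, each residue class contains at most $\exp(O(\mu(\log p)^2))=|Q|^{o(1)}$ of these products. Each product arises from at most $\ell!$ ordered tuples. Orthogonality now gives
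\[
\sum_{\chi}|S_1(\chi)|^{2\ell}\le\varphi(Q)\,p^{-2\ell}\cdot p^\ell\,\ell!\,|Q|^{o(1)}\le|Q|^{1+o(1)}(\ell/p)^\ell=|Q|^{1-\theta+2\eta+o(1)} .
\]
Since $\varepsilon^{-2\ell}=|Q|^{o(1)}$ and $\eta$ is arbitrarily small, \eqref{few} follows. \qed

\section{The corresponding results for exponential sums}

For $D<p$ and $0<\beta<1$, let $E(D,\beta)$ be the number of polynomials $f$ over $\F_p$, of degree at most $D$ and with $f(0)=0$, for which
\[
\Big|\sum_{a\in\F_p}e^{2\pi if(a)/p}\Big|>\beta p .
\]
Mordell's argument \cite{Mo} controls the first $2D$ moments of these sums. The moments that govern $E(D,\beta)$ have order a multiple of $p$, so that argument needs $D\gg p$. The results above locate the transition at $D\asymp p/\log p$.

\begin{theorem}\label{T4}
Fix $0<\beta<1$, $C>k-\log I_0(k)$ and $\frac12<\theta<1$, and let $p\to\infty$.

\textup{(i)} If $Cp/\log p\le D<p$, then $E(D,\beta)=p^D\exp(-(J(\beta)+o(1))p)$.

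\textup{(ii)} If $D\ge p^\theta$ and $D=o(p/\log p)$, then $E(D,\beta)\le p^{(1-\theta+o(1))D}$.
\end{theorem}

\begin{proof}
Take $Q=x^{D+1}$. As $D<p$, the truncated logarithm identifies the units modulo $Q$ with constant term $1$ with the additive group $\F_p^D$. It sends $1-ax$ to $(-a^j/j)_{j\le D}$. Hence the even characters modulo $Q$ correspond bijectively to the polynomials $f$, by $\chi(1-ax)=e^{2\pi if(a)/p}$. The exponential sum then equals $1+pS_1(\chi)$.

Part (ii) now follows from \eqref{few}. For (i), apply Proposition \ref{LD} to the even characters, with $m=1$ and with $\beta\pm\eta$ in place of $\beta$. Use $\omega=1$ for the lower bound, and a sufficiently fine finite set of directions $\omega$ for the upper bound. Then let $\eta\to0$.
\end{proof}

\end{document}
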